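\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\rG}{\mathrm G}
\newcommand{\rI}{\mathrm I}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gX}{\mathfrak X}
\newcommand{\sg}{\mathfrak g}
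\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\wH}{\widetilde H}
\numberwithin{equation}{section}

\begin{document}
\title[Siegel units and weight-one Eisenstein series]
{Siegel units and the Iwasawa theory of irregular weight-one
Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be an odd Dirichlet character with $\chi(p)=1$, and let $f$
be the $p$-stabilization of $E_1(\chi,\one)$. When the cuspidal Hecke
algebra at $f$ is Gorenstein, Shih and Wang showed that each branch of
the $p$-adic $L$-function of $f$ is, up to a unit, a product of two
Kubota--Leopoldt series. We give an elementary proof, with the same
integral normalization. The odd branches are read off from winding
numbers of Siegel units. The even branches follow from the functional
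equation, which reverses parity in weight one.

The same units determine the Galois lattice at $f$ and the position of
its ordinary line. From this we recover the remaining theorems of Shih
and Wang: the Selmer characteristic ideals at $f$, and the Iwasawa
invariants and the main conjecture in higher weight.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A weight-one Eisenstein series with a trivial zero lies on a cuspidal
Hida family and inherits a $p$-adic $L$-function from it. There are no
critical values with which to identify this function. However, modulo
any power of $p$ the Eisenstein series is the logarithmic derivative of
a modular unit, and the periods of such a form can be written down. We
show that these periods suffice to prove the theorems of Shih and Wang
\cite{SW}.

\subsection{The exceptional Eisenstein component}
Let $p\geq5$ be a prime and let $\chi$ be an odd primitive character of
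conductor $N$, with $p\nmid N\phi(N)$ and $\chi(p)=1$. The ring
$\cO=\Z_p[\chi]$ is unramified over $\Z_p$. Let $\omega$ be the
Teichm\"uller character and $\Q_\infty$ the cyclotomic $\Z_p$-extension
of $\Q$, with group $\Gamma\simeq1+p\Z_p$. A topological generator $u$
identifies $\Lambda=\cO[[\Gamma]]$ with $\cO[[X]]$.

The $p$-stabilization $f$ of $E_1(\chi,\one)$ is a $p$-adic cusp form
\cite{BDP}. Let $(R,\gm)$ be the local component at $f$ of Hida's
cuspidal Hecke algebra of tame level $N$. As in \cite{SW},
\emph{we assume throughout that $R$ is Gorenstein}; see \cite{Mak} for
criteria. By a \emph{higher-weight specialization} we mean a
specialization $g\colon R\to\cO_g$ of weight $k\geq2$ which is the
ordinary stabilization of a newform of level $N$, or a newform of level
$Np$ with character of conductor $Np$.

For such a $g$, or for $g=f$, and for $0\leq j\leq p-2$, the homology of
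modular curves provides a branch $\cL(g,\omega^j)\in\cO_g[[X]]$ and a
discrete Galois module $A_{g,j}$. The latter has an ordinary Selmer
group $\Sel(\Q_\infty,A_{g,j})$ and a strict one
$\Sel^{\st}(\Q_\infty,A_{g,j})$. The definitions are those of
\cite{SW} and are recalled in Sections~\ref{sec:MK}
and~\ref{sec:defsel}. We write $\mu^{\an}(g,j)$, $\lambda^{\an}(g,j)$
for the Iwasawa invariants of the branch, and $\mu^{\alg}(g,j)$,
$\lambda^{\alg}(g,j)$ for those of the Pontryagin dual
$\Sel(\Q_\infty,A_{g,j})^\vee$.

\subsection{Main results}
The three theorems below are due to Shih and Wang
\cite[Theorems~1.2, 1.3, 1.5 and Corollary~1.6]{SW}. Our contribution
is the proof.

Define $G_\eta$ by $L_p(1-s,\eta)=G_\eta(u^s-1)$. For the nontrivial
even characters $\eta$ modulo $Np$ that occur here, $G_\eta$ lies in
$\Lambda$ and has $\mu=0$ by Ferrero--Washington \cite{FW}. For the
trivial character, $\mathscr U(X)=XG_{\one}(X)$ is a unit of $\Lambda$.
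Write $x=\omega(x)u^{s(x)}$ for $x\in\Z_p^\times$, set
$Y=u(1+X)^{-1}-1$, and put
\[
 \cG_j=\begin{cases}
 G_{\omega^j}(X)\,G_{\chi\omega^{1-j}}(Y),&j\text{ even},\\
 G_{\chi^{-1}\omega^j}(X)\,G_{\omega^{1-j}}(Y),&j\text{ odd}.
 \end{cases}
\]
In the two cases involving the trivial character, this reads
\[
 \cG_0=\mathscr U(X)\frac{G_{\chi\omega}(Y)}{X},\qquad
 \cG_1=-(1+X)\mathscr U(Y)\frac{G_{\chi^{-1}\omega}(X)}{1+X-u}.
\]
The symbol $\sim_\cO$ means equality up to a constant in $\cO^\times$.

\begin{thm}[Weight-one factorization]\label{thm:A}
For $0\leq j\leq p-2$ we have $\cG_j\in\Lambda$ and
\[
 \cL(f,\omega^j)\sim_\cO
 \begin{cases}(1+X)^{s(N)}\,\cG_j,&j\text{ even},\\
 \cG_j,&j\text{ odd}.\end{cases}
\]
Moreover $\mu^{\an}(f,j)=0$, and
\[
 \lambda^{\an}(f,j)=\begin{cases}
 \lambda(G_{\chi\omega})-1,&j=0,\\
 \lambda(G_{\chi^{-1}\omega})-1,&j=1,\\
 \lambda(G_{\omega^j})+\lambda(G_{\chi\omega^{1-j}}),&j>0\text{ even},\\
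 \lambda(G_{\chi^{-1}\omega^j})+\lambda(G_{\omega^{1-j}}),&j>1\text{ odd}.
 \end{cases}
\]
\end{thm}

Let $\gX_\infty$ and $X_\infty$ be the Galois groups of the maximal
abelian pro-$p$ extensions of $\Q(\mu_{Np^\infty})$ that are unramified
outside $p$ and unramified everywhere, respectively, tensored with
$\cO$. Given $j$, let $\eta_+$ be the even and $\eta_-$ the odd one of
the characters $\omega^j$ and $\chi^{-1}\omega^j$. Thus
$\cG_j=G_{\eta_+}(X)G_{\omega\eta_-^{-1}}(Y)$.

\begin{thm}[Weight-one Selmer groups]\label{thm:B}
The module $\Sel(\Q_\infty,A_{f,j})^\vee$ is $\Lambda$-torsion with
$\mu=0$, and
\[
 \Char\Sel(\Q_\infty,A_{f,j})^\vee=
 \begin{cases}(X\cG_0),&j=0,\\(\cG_j),&j\neq0.\end{cases}
\]
For $j\ne1$ this ideal is
$\Char\gX_\infty^{(\eta_+)}\cdot\Char X_\infty^{(\eta_-)}$, the first
factor being trivial if $j=0$. For every $j$,
\[
 \Char\Sel^{\st}(\Q_\infty,A_{f,j})^\vee=(\cG_j)=(\cL(f,\omega^j)).
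\]
\end{thm}

\begin{thm}[Higher weight]\label{thm:C}
Let $g$ be a higher-weight specialization and $0\leq j\leq p-2$. Then
$\Sel(\Q_\infty,A_{g,j})^\vee$ is torsion, and
\[
 \mu^{\an}(g,j)=\mu^{\alg}(g,j)=0,\qquad
 \lambda^{\an}(g,j)=\lambda^{\alg}(g,j)=\lambda^{\an}(f,j).
\]
If $g$ comes from a newform of level $N$, then $\cL(g,\omega^j)$
generates the characteristic ideal of $\Sel(\Q_\infty,A_{g,j})^\vee$ in
$\cO_g[[X]][1/p]$.
\end{thm}

\subsection{Proof strategy and organization}
Shih and Wang treat the two parities by different methods. For even
$j$ they use Sharifi's map \cite{Sha}, the theorem of Fukaya and Kato
that it kills the Eisenstein ideal \cite{FK}, their own work on the
exceptional case of Sharifi's conjecture \cite{SW21}, the \'etaleness of
the cuspidal eigencurve at $f$ \cite{BDP}, and an explicit reciprocity
law. For odd $j$ they adapt \cite[Theorem~8.2.2]{FK} by means of a
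congruence module and Ohta's pairing. The recent factorization of Polo
and Rivero \cite{PR} for tame twists of $f$ also goes through Sharifi's
map and explicit reciprocity. None of these results is used here.

Section~\ref{sec:an} proves Theorem~\ref{thm:A}. We weight the Siegel
units of level $Np^r$ by $\chi^{\pm1}(n)n^{-1}$. Since $\chi(p)=1$, the
resulting divisor vanishes modulo $p^r$, so winding numbers define a
functional on the homology of the compact curve. A classical period
formula evaluates it on the Mazur--Kitagawa symbols and gives the odd
branches. The Atkin--Lehner operator at $N$ interchanges $\chi$ and
$\chi^{-1}$ and, because $\chi$ is odd, also the two signs. This gives
the even branches.

Reducing the periods of an Eisenstein series modulo its residues is an
idea of Mazur \cite{Maz79} and Stevens \cite{Ste}, applied to Iwasawa
invariants by Greenberg and Vatsal \cite{GV}. Integration between cusps
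at which the series vanishes is the partial modular symbol of Darmon
and Dasgupta \cite{DD}. Bella\"iche and Dasgupta \cite{BD} combined it
with multiplicity one to factor the $p$-adic $L$-function of a critical
Eisenstein series, and theirs is the closest model for our argument.
The matrix identity behind the functional equation is that of
\cite[\S I.17]{MTT}.

Section~\ref{sec:sel} views the same functionals as Kummer classes.
This splits the lattice at $f$, and one $q$-expansion coefficient shows
that the ordinary line is in general position. The argument is in the
spirit of Mazur's study of the cuspidal subgroup \cite{Maz77}; for the
role of general position in deformation theory, see \cite{CE,Mak}.
Section~\ref{sec:alg} deduces Theorems~\ref{thm:B} and~\ref{thm:C}.
There the ideas are those of \cite{SW} and \cite{GV}. We shorten them
by treating all twists at once and by comparing strict Selmer groups,
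for which no correction term appears.

\section{Analytic Iwasawa invariants}\label{sec:an}
Throughout, $r\geq1$ and $M=Np^r$. The letter $\eps$ stands for either
$\chi$ or $\chi^{-1}$.

\subsection{The Mazur--Kitagawa measure}\label{sec:MK}
Put $\cH_r=H_1(X_1(M)(\C),\cO)$. A set of matrices
$\bigsqcup_i\Gamma_1(M)\gamma_i$ acts on paths by
$\delta\mapsto\sum_i\gamma_i\delta$. Among the integer matrices that
are upper triangular modulo $M$, those of prime determinant $\ell$ and
diagonal $(1,\ell)$ modulo $M$ define $T_\ell$, written $U_\ell$ if
$\ell\mid M$. Those of determinant $1$ and diagonal $(d^{-1},d)$ define
$\dia d$. We write $\dia{d_1,d_2}$ for $\dia d$ when
$d\equiv d_1\bmod N$ and $d\equiv d_2\bmod p^r$. Let
$e=\lim U_p^{n!}$. Signs refer to the involution
$\iota\colon z\mapsto-\bar z$.

We call an $\cO$-linear map $\Phi\colon\cH_r\to\cO/p^r$ \emph{of type
$\eps$} if
\begin{equation}\label{eq:type}
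 \Phi\dia d=\eps(d)d^{-1}\Phi,\qquad
 \Phi T_\ell=(1+\eps(\ell))\Phi\ \ (\ell\nmid M),\qquad
 \Phi U_\ell=\Phi\ \ (\ell\mid M).
\end{equation}
The point $f\colon R\to\cO$ is given by these eigenvalues with
$\eps=\chi^{-1}$. The inverse appears because \cite{SW} labels the point
by the dual form. Indeed, Poincar\'e duality identifies
\[
 H=\bigl(\varprojlim_r e\cH_r\bigr)_\gm
\]
with the module $H_{\theta,\gm}(1)$ of \cite{SW}, our $T_\ell$ and
$\dia d$ with their $T_\ell^*$ and $\dia d^{-1}$, and our signs with
the opposite ones. A functional of type $\chi^{-1}$ thus induces a
functional on $T_f=H\otimes_{R,f}\cO$. Since $R$ is Gorenstein, $H^+$
and $H^-$ are free of rank one over $R$ \cite[\S\S1.6--1.7]{FK}. Fix
bases $h^\pm$.

The operator $U_p$ sends a cusp $a/c$ with $p\mid c$ to the sum of the
$p$ cusps $(a+ic)/pc$. If $p^r\mid c$, then $(pc,M)=(c,M)$ and these
$p$ cusps are $\Gamma_1(M)$-equivalent. It follows that
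\begin{equation}\label{eq:cusps}
 e\text{ kills every cusp whose denominator is divisible by }p.
\end{equation}
In particular $\xi_r(a)=e\{\infty,a/p^r\}$ lies in $\cH_r$ for
$p\nmid a$. The Mazur--Kitagawa measure is the $H$-valued measure on
$\Z_p^\times$ with
\[
 \cL(a+p^r\Z_p)=U_p^{-r}e\{\infty,a/p^r\},
\]
the symbol being taken at all levels. Write $\cL=\cL^+h^++\cL^-h^-$.
The $\omega^j$-branch of a measure $\nu$ is
\[
 \nu(\omega^j)(X)=\int_{\Z_p^\times}\omega(x)^{-j}(1+X)^{-s(x)}\,d\nu(x).
\]
Finally, $\cL(g,\omega^j)$ is the image of
$\cL^{\pm}(\omega^j)\in R[[X]]$ under $g$, where $\pm=(-1)^j$. In
higher weight this is the cyclotomic $p$-adic $L$-function of $g$ for
the integral periods fixed by $h^\pm$ \cite{Kit}. No tame Euler factor
is missing, since $\chi$ is primitive.

\subsection{Bernoulli measures and Kubota--Leopoldt series}
Let $B_k$ be the $k$th periodic Bernoulli function. There is an
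$\cO$-valued measure $\mu_\eps$ on $\Z_p$ such that
\begin{equation}\label{eq:mu}
 \int_{x+p^r\Z_p}y^{k-1}\,d\mu_\eps(y)=\frac{M^{k-1}}{k}
 \sum_{\substack{n\bmod M\\ n\equiv x\ (p^r)}}\eps(n)B_k(n/M)
 \qquad(k\geq1,\ r\geq0),
\end{equation}
and $L_p(1,\eps\alpha)=-\int_{\Z_p^\times}\alpha(x)x^{-1}d\mu_\eps(x)$
for odd characters $\alpha$ of $p$-power conductor; see
\cite[Chapter~2, \S2]{Lang} and \cite[\S12.2]{Was}. (Regularizing at
$(c,1)\in(\Z/N)^\times\times\Z_p^\times$ with $\eps(c)\ne1$ only
multiplies by a unit, so no regularization is needed.) By
\eqref{eq:mu}, $\mu_\eps(p^r\Z_p)=\eps(p)^rB_{1,\eps}$. As
$\eps(p)=1$, we obtain the trivial zero in the form
\begin{equation}\label{eq:zero}
 \mu_\eps(p^i\Z_p^\times)=0\qquad(i\geq0).
\end{equation}
For an integer $a$ prime to $p$, put
\begin{equation}\label{eq:nu}
 \nu_\eps(a+p^r\Z_p)
 =\int_{\Z_p^\times}B_1\Bigl(\frac{ax}{p^r}\Bigr)\frac{d\mu_\eps(x)}{x}
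 =\int_{\Z_p^\times}\Bigl(B_1\Bigl(\frac{ax}{p^r}\Bigr)
   -\frac{ax}{p^r}\Bigr)\frac{d\mu_\eps(x)}{x}.
\end{equation}
The two integrals agree by \eqref{eq:zero}. The first shows that
$\nu_\eps$ is a distribution on $\Z_p^\times$, and the second that it
is $\cO$-valued. Define measures $\nu^\pm$ by
\[
 \nu^-=\nu_{\chi^{-1}},\qquad
 \int\varphi\,d\nu^+=\int\varphi\Bigl(\frac{-1}{Ny}\Bigr)\frac{d\nu_\chi(y)}{y}.
\]

\begin{lemma}\label{lem:mellin}
We have $\nu^-(\omega^j)=\cG_j$ for odd $j$, and
$\nu^+(\omega^j)=\omega(N)^j(1+X)^{s(N)}\cG_j$ for even $j$.
\end{lemma}

\begin{proof}
An odd character $\alpha$ modulo $p^r$ satisfies
$\sum_a\alpha(a)B_1(ax/p^r)=\alpha(x)^{-1}B_{1,\alpha}$ and
$B_{1,\alpha}=-L_p(0,\omega\alpha)$. Therefore
\[
 \int\alpha\,d\nu_\eps=L_p(1,\eps\alpha^{-1})\,L_p(0,\omega\alpha).
\]
Take $\alpha=\omega^{-j}\psi^{-1}$, with $j$ odd and $\psi$ a
finite-order character of $1+p\Z_p$. Since
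$G_{\eta\psi}(X)=G_\eta(\psi(u)(1+X)-1)$, the identity
\[
 \nu_\eps(\omega^j)(X)=G_{\eps\omega^j}(X)\,G_{\omega^{1-j}}(Y)
\]
holds at all the points $X=\psi(u)-1$, and hence identically. This
gives the first formula. For even $j$, the definition of $\nu^+$ gives
\[
 \nu^+(\omega^j)(X)=\omega(N)^j(1+X)^{s(N)}\,\nu_\chi(\omega^{1-j})(Y).
\]
The second formula follows because $X\mapsto Y$ is an involution.
\end{proof}

\subsection{Odd branches via Siegel units}
Let $q=e^{2\pi iz}$. For nonzero $(x,y)\in(\Q/\Z)^2$, with $0\le x<1$,
the Siegel function is
\[
 \sg_{x,y}=q^{B_2(x)/2}\prod_{m\geq0}
 (1-q^{m+x}e^{2\pi iy})(1-q^{m+1-x}e^{-2\pi iy}).
\]
We use two standard facts (\cite[Chapter~2]{KL}, \cite[\S1]{Kato}).
First, $\sg_{x,y}\circ\gamma$ is a constant multiple of
$\sg_{(x,y)\gamma}$ for $\gamma\in\mathrm{SL}_2(\Z)$. Second, if $D>1$
is prime to $6M$, then $\sg_{0,n/M}^{D^2}/\sg_{0,Dn/M}$ is a constant
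multiple of Kato's unit ${}_D\sg_{0,n/M}$ on $Y_1(M)$.

For $n\in(\Z/M)^\times$ put
\begin{align*}
 \vartheta_n(z)&=\sg_{n/M,0}(Mz)=\prod_{b\bmod M}\sg_{n/M,\,b/M}(z),\\
 E_n&=-\frac1{2\pi i}\frac{\vartheta_n'}{\vartheta_n}
 =-\frac M2B_2\Bigl(\frac nM\Bigr)
  +\sum_{\substack{m,k\geq1\\ m\equiv\pm n\ (M)}}m\,q^{mk},\\
 \Omega_n&=\operatorname{Re}(E_n\,dz)=-\frac1{2\pi}\,d\arg\vartheta_n.
\end{align*}
By the first fact, $E_n$ is a form of weight two on $\Gamma_1(M)$ and
$E_n|\dia d=E_{n/d}$. The nonconstant Fourier coefficients then show
that
\begin{equation}\label{eq:hecke}
 E_n|T_\ell=E_n+\ell E_{n/\ell}\quad(\ell\nmid M),\qquad
 E_n|U_\ell=E_n\quad(\ell\mid M).
\end{equation}
If $\gamma$ has first column $(a,c)$, then $\vartheta_n\circ\gamma$ has
$q$-order $\frac12\sum_bB_2((na+bc)/M)$. The cusp $a/c$ has width
$M/(c,M)$, so
\begin{equation}\label{eq:ord}
 \ord_{a/c}\vartheta_n=\frac M2
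 \sum_{\substack{t\bmod M\\ t\equiv a\bmod(c,M)}}B_2(nt/M).
\end{equation}
This depends only on $n$ modulo $(c,M)$.

For $p\nmid a$, let $\delta_a$ be a path that rises vertically from
$-a/p^r$, runs horizontally, and descends vertically to $a/p^r$. The
next formula is classical; compare \cite[Lemma~5]{Bru}.

\begin{lemma}\label{lem:period}
We have
\[
 \frac12\int_{\delta_a}\Omega_n
 =B_1\Bigl(\frac nM\Bigr)B_1\Bigl(\frac{an}{p^r}\Bigr)
 -\frac{a}{p^r}\cdot\frac M2B_2\Bigl(\frac nM\Bigr).
\]
\end{lemma}

\begin{proof}
Move the horizontal segment up to infinity. Its contribution tends to
$2a/p^r$ times the constant term of $E_n$. For $0<n<M$, termwise
integration along the vertical line gives
\[
 \int_{i\infty}^{a/p^r+it}\Omega_n=\sum_{k\geq1}
 \frac{\sin(2\pi kan/p^r)}{2\pi k}\cdot
 \frac{\sinh(\pi k(M-2n)t)}{\sinh(\pi kMt)}.
\]
The last quotient is monotone in $k$ and bounded by $1$, so the series
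converges uniformly in $t>0$ by Abel's test. As $t\to0$ the quotient
tends to $-2B_1(n/M)$, and the sum tends to $B_1(n/M)B_1(an/p^r)$. The
other vertical segment contributes the same amount.
\end{proof}

\begin{prop}\label{prop:odd}
There is a functional $\Phi_\eps\colon\cH_r\to\cO/p^r$ of type $\eps$
and sign $-$ such that
$\Phi_\eps(\xi_r(a))\equiv\nu_\eps(a+p^r\Z_p)\pmod{p^r}$ for all $a$
prime to $p$.
\end{prop}

\begin{proof}
For a function $\varphi\colon(\Z/p^r)^\times\to\cO$, put
\[
 \Omega_\varphi=\sum_{n\in(\Z/M)^\times}\eps(n)\varphi(n)\,\Omega_n.
\]
This is a closed form on $Y_1(M)$ with coefficients in
$\cO\otimes_\Z\R$.

\emph{Integrality.} Choose $D$ with $D\equiv1\bmod p^r$ and
$\eps(D)\ne1$, and let $w_M(z)=-1/Mz$. The unit
$\Theta_n={}_D\sg_{0,n/M}\circ w_M$ on $Y_1(M)$ is a constant multiple
of $\vartheta_n^{D^2}/\vartheta_{Dn}$. Hence
\begin{equation}\label{eq:wind}
 \bigl(\eps(D)^{-1}-D^2\bigr)\,\Omega_\varphi
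 =\sum_n\eps(n)\varphi(n)\frac{d\arg\Theta_n}{2\pi}.
\end{equation}
The factor on the left is a unit of $\cO$, because $\eps$ has order
prime to $p$. Winding numbers are integers, so the periods of
$\Omega_\varphi$ on $H_1(Y_1(M),\cO)$ lie in $\cO$, and modulo $p^r$
they depend only on $\varphi$ modulo $p^r$. From now on let
$\varphi(x)\equiv x^{-1}\pmod{p^r}$, and let $\Phi_\eps$ be the period
map modulo $p^r$. It satisfies \eqref{eq:type}, by
$E_n|\dia d=E_{n/d}$ and \eqref{eq:hecke}. It has sign $-$ because
$E_n$ has real coefficients.

\emph{Descent to $X_1(M)$.} We must show that $\Phi_\eps$ kills the
small loop around each cusp. By \eqref{eq:ord}, it is enough that
\[
 S_t=\frac M2\sum_n\eps(n)\varphi(n)B_2(nt/M)
\]
lie in $p^r\cO$ for every integer $t$. If $(t,N)>1$, then $S_t=0$ as
$\eps$ is primitive. Otherwise \eqref{eq:mu} gives
\[
 \eps(t)S_t=\sum_{x\in(\Z/p^r)^\times}\varphi(x)
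 \int_{tx+p^r\Z_p}y\,d\mu_\eps(y)
 \equiv t\sum_x\mu_\eps(tx+p^r\Z_p)\pmod{p^r}.
\]
Either $p^r\mid t$, or the last sum is a multiple of
$\mu_\eps(t\Z_p^\times)$, which vanishes by \eqref{eq:zero}.

\emph{Evaluation.} Let $C$ be the set of cusps whose denominator $c$
has $(c,M)=p^r$, and put $Y'=Y_1(M)\cup C$. Since $\eps$ sums to zero
on each class modulo $p^r$, the form $\Omega_\varphi$ is a combination
of differences $\Omega_n-\Omega_{n'}$ with $n\equiv n'\bmod p^r$. These
extend smoothly over $C$ by \eqref{eq:ord}. So $\Omega_\varphi$ can be
integrated on $H_1(Y',C;\cO)$, a module on which $U_p$ acts and which
contains $\delta_a$. The integral is $U_p$-invariant by
\eqref{eq:hecke}, and $1-U_p$ is invertible on the kernel of $e$. The
integrals over $\delta_a$ and $e\delta_a$ are therefore equal.

By \eqref{eq:cusps}, $e\delta_a$ has no boundary. It thus comes from a
class in $H_1(Y_1(M),\cO)$, whose image in $\cH_r$ is
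$\xi_r(a)-\xi_r(-a)=(1-\iota)\xi_r(a)$. Lemma~\ref{lem:period} and
\eqref{eq:mu} now give
\[
 \Phi_\eps(\xi_r(a))\equiv\frac12\int_{\delta_a}\Omega_\varphi
 =\int_{\Z_p^\times}\Bigl(B_1\Bigl(\frac{ax}{p^r}\Bigr)
 -\frac{ax}{p^r}\Bigr)\varphi(x)\,d\mu_\eps(x).
\]
The bracket takes values in $\Z_p$. Modulo $p^r$ we may replace
$\varphi(x)$ by $x^{-1}$, and we obtain \eqref{eq:nu}.
\end{proof}

\subsection{Even branches via the functional equation}
For $p\nmid a$, choose integers $a^*$ and $b$ with $Naa^*+bp^r=-1$, and
put
\[
 W_a=\begin{pmatrix}Na^*&b\\ M&-Na\end{pmatrix},\qquad W=W_1.
\]
These are Atkin--Lehner matrices of determinant $N$, and they act on
$X_1(M)$. Multiplying matrices gives
\begin{equation}\label{eq:W}
 W_a=\dia{1,a}W,\qquad \iota W\iota=\dia{-1,1}W,\qquad
 W_a\{\infty,a/p^r\}=-\{\infty,a^*/p^r\}.
\end{equation}
Set
\[
 \Phi_r^-=\Phi_{\chi^{-1}},\qquad \Phi_r^+=N\,\Phi_\chi\circ W.
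\]

\begin{prop}\label{prop:both}
The functional $\Phi_r^\pm$ has type $\chi^{-1}$ and sign $\pm$, and
\[
 \Phi_r^\pm(\xi_r(a))\equiv\nu^\pm(a+p^r\Z_p)\pmod{p^r}.
\]
\end{prop}

\begin{proof}
Only $\Phi_r^+$ remains to be treated. Its sign is $-\chi(-1)=+1$ by
\eqref{eq:W}. Conjugation by $W$ preserves the integer matrices that
are upper triangular modulo $M$. It swaps their diagonal entries modulo
$N$ and fixes them modulo $p^r$. Hence
$W\dia dW^{-1}=\dia{d^{-1},d}$, and
\[
 WT_\ell W^{-1}=\dia{\ell^{-1},1}T_\ell\quad(\ell\nmid N),\qquad
 WU_\ell W^{-1}=\dia{1,\ell}U_\ell^*\quad(\ell\mid N),
\]
where $U_\ell^*$ is the Petersson adjoint of $U_\ell$. The first
relation includes $\ell=p$, so $W$ commutes with $e$.

The weight-two cusp forms whose character is primitive at $N$ form an
orthogonal sum of spaces spanned by the forms $F(p^iz)$, for newforms
$F$ of tame level $N$. For $\ell\mid N$, the operator $U_\ell$ acts on
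such a space by the scalar $a_\ell(F)$, and $|a_\ell(F)|^2=\ell$
\cite[Theorem~4.6.17]{Miy}. Thus $U_\ell U_\ell^*=\ell$ on the summand
of $\cH_r$ where $\dia{d,1}=\chi(d)$, and so
$\Phi_\chi U_\ell^*=\ell\,\Phi_\chi$. Together with $\chi(p)=1$, these
relations show that $\Phi_r^+$ has type $\chi^{-1}$.

Finally, \eqref{eq:W} gives
$W\xi_r(a)=-\dia{1,a}^{-1}\xi_r(a^*)$. Since $a^*\equiv-1/(Na)$ modulo
$p^r$,
\[
 \Phi_r^+(\xi_r(a))=-Na\,\Phi_\chi(\xi_r(a^*))
 \equiv\frac{\nu_\chi(a^*+p^r\Z_p)}{a^*}
 \equiv\nu^+(a+p^r\Z_p).\qedhere
\]
\end{proof}

\subsection{The factorization and the analytic invariants}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\cL_f^\pm$ be the specialization of $\cL^\pm$ at $f$. On $H$, the
functional $\Phi_r^\pm$ factors through $T_f^\pm=\cO h^\pm$. Let
$c_r^\pm\in\cO$ lift its value on $h^\pm$. By
Proposition~\ref{prop:both} and additivity, every compact open
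$V\subset\Z_p^\times$ satisfies
\[
 c_r^\pm\,\cL_f^\pm(V)\equiv\nu^\pm(V)\pmod{p^r}
 \qquad\text{for all large }r.
\]
Lemma~\ref{lem:mellin} shows that $\cG_j\in\Lambda$, and
Ferrero--Washington gives $\mu(\cG_j)=0$. So some $\nu^\pm(V)$ is a
unit, and $c_r^\pm$ is a unit for all large $r$. A limit point
$c^\pm\in\cO^\times$ of the $c_r^\pm$ satisfies
$c^\pm\cL_f^\pm=\nu^\pm$, and Lemma~\ref{lem:mellin} gives the
factorization. The formula for $\lambda^{\an}(f,j)$ follows because the
substitution $X\mapsto Y$ preserves Iwasawa invariants.
\end{proof}

\begin{cor}\label{cor:an}
Every higher-weight specialization $g$ has $\mu^{\an}(g,j)=0$ and
$\lambda^{\an}(g,j)=\lambda^{\an}(f,j)$.
\end{cor}

\begin{proof}
The series $\cL(g,\omega^j)$ and $\cL(f,\omega^j)$ both reduce to
$\cL^\pm(\omega^j)$ modulo $\gm$. This reduction is nonzero and
vanishes to order $\lambda^{\an}(f,j)$ at $X=0$.
\end{proof}

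\section{Selmer groups}\label{sec:sel}

\subsection{The ordinary filtration and the local conditions}
\label{sec:defsel}
We use the model of $Y_1(M)$ over $\Q$ that classifies elliptic curves
with a point of order $M$. Then $\cH_r$ is the Tate module of $J_1(M)$
tensored with $\cO$, and complex conjugation acts as $\iota$. We recall
the following from the theory of Hida and Ohta (\cite{Hida,Ohta},
\cite[\S1.7]{FK}).

The ring $R$ is finite and free over the weight algebra, and
$H/(\dia{1,u}-1)H=(e\cH_1)_\gm$. There is an exact sequence of
$R[\rG_{\Q_p}]$-modules
\[
 0\longrightarrow H'\longrightarrow H\longrightarrow H''\longrightarrow0
\]
in which $H'$ is free of rank one and $H''$ is a dualizing module,
hence also free of rank one in our case. The quotient $H''$ is
unramified, with arithmetic Frobenius acting as $U_p$. For
$\ell\nmid Np$, arithmetic Frobenius at $\ell$ has trace $T_\ell$ on
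$H$.

Let $g$ be $f$ or a higher-weight specialization. Let $K_g$ be the
fraction field of $\cO_g$ and $\pi$ a uniformizer. Put
\[
 A=A_{g,j}=H\otimes_R(K_g/\cO_g)\otimes\omega^j,\qquad \bar A=A[\pi],
\]
and define $A'$, $A''$, $\bar A'$, $\bar A''$ in the same way from $H'$
and $H''$. Up to extension of the residue field, the pair
$\bar A'\subset\bar A$ does not depend on $g$.

For a prime $v$ of $\Q_\infty$, let $\rG_v\supset\rI_v$ be the
decomposition and inertia groups, and let $w$ be the prime above $p$.
The group $\Sel(\Q_\infty,A)$ consists of the classes in
$H^1(\Q_\infty,A)$ that are unramified outside $p$ and vanish in
$H^1(\rI_w,A'')$. The strict group is defined by vanishing in
$H^1(\rG_w,A'')$ instead. For $v\nmid p$ the group $\rG_v/\rI_v$ has
order prime to $p$, so a class unramified at $v$ is trivial at $v$.

\subsection{The lattice at weight one}
The next statement is \cite[Propositions~3.1 and~3.2]{SW}. We derive it
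from the units $\Theta_n$.

\begin{prop}\label{prop:lattice}
\begin{enumerate}
\item The lines $T_f^+$ and $T_f^-$ are $\rG_\Q$-stable, with
characters $\one$ and $\chi^{-1}$.
\item The image of $H'$ in $T_f$ projects isomorphically onto each of
them. In particular, $\bar A'$ is not stable under complex conjugation,
for any $g$ and $j$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:wind}, $\Phi_\eps$ is a unit multiple of
$\sum_n\eps(n)n^{-1}[\Theta_n]$, where $[\Theta_n]$ is the Kummer class
of $\Theta_n$ modulo $p^r$.

(1) The units ${}_D\sg_{0,n/M}$ are defined over $\Q$, and $\dia d$
permutes them by $n\mapsto dn$. The automorphisms $w_M$ and $W$ are
defined over $\Q(\mu_M)$ and differ from their conjugates by diamond
operators. So each element of $\rG_\Q$ permutes the $\Theta_n$ by some
$n\mapsto dn$, and multiplies $\Phi_r^\pm$ by a scalar. For large $r$
the kernel of $\Phi_r^\pm$ on $T_f$ is $T_f^\mp+p^rT_f$, since
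$c_r^\pm$ is a unit. Hence $T_f^\mp$ is stable. The traces of Frobenius
identify the two characters, and parity tells them apart.

(2) Take $r=1$. Since $\Phi_1^\pm$ factors through $T_f^\pm/p$, it is
enough to show that it does not kill $H'$. Suppose that
$\Phi=\Phi_1^-$ does.

Let $J=J_1(Np)$, and let $J'$ be its quotient by the image of
$\sum_{d\in(\Z/p)^\times}\dia{1,d}$. Then $J'$ has good reduction over
$\Q_p(\mu_p)$ \cite[V.3]{DR}. Choose a finite extension $F$ of
$\Q_p(\mu_{Np})$ with $J[p]\subset J(F)$, and let $\varpi$ be a
uniformizer of $F$. By assumption, $\Phi$ factors through
$H''/(\dia{1,u}-1)H''$. This is an unramified $\Z_p$-free quotient of
$\cH_1$ on which $\dia{1,d}$ acts as $\omega(d)^{-1}$, so it is a
quotient of $T_pJ'\otimes\cO$. Over the integers of $F$, a map of Tate
modules extends to the $p$-divisible groups \cite[Theorem~4]{Tate}, and
here the target is \'etale. Therefore $\Phi$ kills every point of
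$J[p]$ whose image in $J'$ reduces to zero. In particular,
\begin{equation}\label{eq:unr}
 \Phi(\sigma P-P)=0\quad\text{if $pP\in J(F)$ and $\sigma$ lies in the
 inertia group of $F$.}
\end{equation}

Fix an $\F_p$-linear map $\tau\colon\cO/p\to\F_p$ with $\tau(1)=1$.
Applying $\tau$ to the coefficients given by \eqref{eq:wind}, we obtain
a product $\Theta$ of integral powers of the $\Theta_n$ whose Kummer
class is $\tau\Phi$, and
\[
 q\frac{d}{dq}\log\Theta\equiv
 \tau\Bigl(\sum_n\eps(n)\varphi(n)E_n\Bigr)=0+2q+\cdots\pmod p.
\]
Here the constant term is $-\tau(S_1)=0$. Up to a constant, then,
$\Theta=q^{pm}(1+bq+\cdots)$, with integer coefficients and $p\nmid b$.
Let $x,x'\in Y_1(Np)(F)$ be given by the Tate curves with $q=\varpi$
and $q=\varpi^2$, each with the point $\zeta_{Np}$. Then
$\Theta(x)/\Theta(x')$ is a $p$th power times a unit congruent to
$1+b\varpi$ modulo $\varpi^2$. It is not a $p$th power in
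$F^{\mathrm{nr}}$, where $p$th powers of principal units are $1$ modulo
$\varpi^2$.

On the other hand, pull back multiplication by $p$ on $J$ along
$y\mapsto y-x'$, and push out by $\tau\Phi$. The resulting cyclic cover
has geometric class $\tau\Phi$ and splits over $x'$. It is therefore
given over $F$ by a $p$th root of $\Theta/\Theta(x')$. By
\eqref{eq:unr} its fibre over $x$ is unramified, a contradiction.

For $\Phi_1^+$, form $\Theta$ with $\eps=\chi$ and apply the same
argument to $\Theta\circ W$ and the points $W^{-1}x$, $W^{-1}x'$.
\end{proof}

\subsection{Local invariants}

\begin{lemma}\label{lem:local}
Let $g$ be $f$ or a higher-weight specialization, and let $A=A_{g,j}$.
\begin{enumerate}
\item The ordinary and strict Selmer groups agree unless $(g,j)=(f,0)$.
\item The modules $A^{\rG_{\Q_\infty}}$ and $(A'')^{\rG_w}$ have the
same $\cO_g$-corank.
\item For $v\mid N$, the corank of $A^{\rG_v}$ does not depend on $g$.
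\end{enumerate}
\end{lemma}

\begin{proof}
If $j\ne0$, then $(A'')^{\rI_w}=0$. If $g$ has weight $k\geq2$, then
$a_p(g)\ne1$, since $|a_p(g)|=p^{(k-1)/2}$ by Deligne's theorem or
\cite[Theorem~4.6.17]{Miy}. In both cases $(A'')^{\rG_w}$ is finite and
$H^1(\rG_w/\rI_w,(A'')^{\rI_w})=0$. This proves (1). By
Proposition~\ref{prop:lattice}, the map
$A^{\rG_{\Q_\infty}}\to(A'')^{\rG_w}$ is always injective, and it is
bijective for $(g,j)=(f,0)$. This proves (2).

Let $v$ lie above $\ell\mid N$. The kernel of the tame character from
inertia to $\Z_p(1)$ has order prime to $p$, and acts on $\bar A$ by
the distinct characters $\one$ and $\chi^{-1}$. So $A$ is a sum of two
characters of $\rG_{\Q_\ell}$. As $p\nmid\ell-1$, the maximal abelian
pro-$p$ extension of $\Q_\ell$ is $\Q_{\infty,v}$, and both characters
have order prime to $p$ on $\rG_v$. Hence $A^{\rG_v}$ has corank
$\dim\bar A^{\rG_v}$.
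\end{proof}

\section{Algebraic invariants and main conjectures}\label{sec:alg}

\subsection{The weight-one Selmer groups}
We use the main conjecture over $\Q$ \cite{MW,FW} in the form
\begin{equation}\label{eq:MW}
 \Char\gX_\infty^{(\eta_+)}=(G_{\eta_+}(X)),\qquad
 \Char X_\infty^{(\eta_-)}=(G_{\omega\eta_-^{-1}}(Y)),
\end{equation}
for $\eta_+\ne\one$ and $\eta_-\neq\omega$. The excluded components
$\gX_\infty^{(\one)}$ and $X_\infty^{(\omega)}$ vanish, by the theorems
of Kronecker--Weber and Stickelberger.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The group $\Gal(\Q(\mu_{Np^\infty})/\Q_\infty)$ has order prime to $p$.
Fix a prime of $\Q(\mu_{Np^\infty})$ above $p$. Let $\cD$ be the
$\omega^j$-component, over $\cO$, of the maximal abelian pro-$p$
quotient of its local Galois group, and let $\cI\subset\cD$ be the
inertia subgroup. Both $\eta_+$ and $\eta_-$ restrict to $\omega^j$ at
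$p$. So $\cD$ is also the $\eta_\pm$-component of the product of the
local groups above $p$, and there are natural maps
$\rho_\pm\colon\cD\to\gX_\infty^{(\eta_\pm)}$.

By Proposition~\ref{prop:lattice}, $A_{f,j}$ is the sum of the modules
$(K_f/\cO)(\eta_\pm)$, and in suitable bases the map to $A''$ is the
sum of the coordinates. A Selmer class is thus a pair
$x_\pm\in\Hom(\gX_\infty^{(\eta_\pm)},K_f/\cO)$ with
$x_+\rho_++x_-\rho_-=0$ on $\cI$. In other words,
\begin{equation}\label{eq:coker}
 \Sel(\Q_\infty,A_{f,j})^\vee=\coker\bigl(\cI\to
 \gX_\infty^{(\eta_+)}\oplus\gX_\infty^{(\eta_-)}\bigr),
\end{equation}
and the strict group is obtained by replacing $\cI$ with $\cD$. With
$Z=\cI\cap\ker\rho_-$, we get an exact sequence
\[
 Z\xrightarrow{\ \rho_+\ }\gX_\infty^{(\eta_+)}\longrightarrow
 \Sel(\Q_\infty,A_{f,j})^\vee\longrightarrow
 X_\infty^{(\eta_-)}\longrightarrow0.
\]

By class field theory, $\cI\cap\ker\rho_\pm$ is the
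$\eta_\pm$-component of the inverse limit of the closures of the global
units in the semilocal units \cite[Corollary~13.6]{Was}. The odd part
of the global units consists of roots of unity. Hence $Z=0$ for
$j\ne1$, while $Z=\cO(1)=\Lambda/(1+X-u)$ for $j=1$. In the latter case
$\rho_+$ is injective on $Z$. Indeed, an element of $Z$ is torsion at
each finite layer, whereas the $\eta_+$-component of the closure of the
global units is torsion-free, because Leopoldt's conjecture holds for
abelian fields \cite{Brumer}. Now \eqref{eq:MW} gives all the
assertions about the ordinary Selmer group.

By Lemma~\ref{lem:local}(1), it remains to treat the strict group for
$j=0$. Here $\eta_-=\chi^{-1}$ and $\cD/\cI\simeq\Lambda/(X)$. The
kernel of $\rho_-$ on $\cD$ is the image of the inverse limit of the
$\chi^{-1}$-components of the $p$-units. At each layer this component
embeds in the group of divisors above $p$, so $\Gamma$ fixes it. The
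components are therefore all equal, the norm maps are multiplication by
$p$, and the limit is zero. So $\rho_-$ is injective on $\cD$, and
replacing $\cI$ with $\cD$ in \eqref{eq:coker} divides the
characteristic ideal by $X$.
\end{proof}

\subsection{Higher-weight specializations}

\begin{prop}\label{prop:corank}
Fix $j$, and let $g$ be $f$ or a higher-weight specialization. Then
$\Sel^{\st}(\Q_\infty,A_{g,j})$ is a cofree $\cO_g$-module of finite
corank, and this corank does not depend on $g$.
\end{prop}

\begin{proof}
For $L=\Q$ or $\Q_\infty$, let $\rG_{L,\Sigma}$ be the Galois group of
the maximal extension of $L$ unramified outside $Np\infty$. For $B=A$
or $\bar A$, let $\wH^i(L,B)$ be the cohomology in degree $i-1$ of the
cone of the map of cochain complexes
\[
 C^\bullet(\rG_{L,\Sigma},B)\longrightarrow
 \bigoplus_{v\mid p}C^\bullet(L_v,B'')\oplus
 \bigoplus_{v\mid N}C^\bullet(L_v,B).
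\]
Then $\wH^0=0$, since $N>1$, and there is an exact sequence
\begin{equation}\label{eq:cone}
 0\to A^{\rG_{\Q_\infty}}\to(A'')^{\rG_w}\oplus
 \bigoplus_{v\mid N}A^{\rG_v}\to\wH^1(\Q_\infty,A)
 \to\Sel^{\st}(\Q_\infty,A)\to0.
\end{equation}
Multiplication by $\pi$ on $A$ gives
\begin{equation}\label{eq:pi}
 \wH^1(\Q_\infty,A)[\pi]=\wH^1(\Q_\infty,\bar A),\qquad
 \wH^1(\Q_\infty,A)/\pi\hookrightarrow\wH^2(\Q_\infty,\bar A).
\end{equation}
The dimension $d$ of $\wH^1(\Q_\infty,\bar A)$ does not depend on $g$.
It is finite, by \eqref{eq:cone} and \eqref{eq:pi} for $g=f$ and
Theorem~\ref{thm:B}.

We claim that $\wH^2(\Q_\infty,\bar A)=0$. By Poitou--Tate duality
\cite[Chapter~VIII]{NSW}, $\wH^3(\Q,\bar A)$ is dual to the space of
$\rG_\Q$-equivariant linear maps $\bar A\to(\cO_g/\pi)(1)$ that kill
$\bar A'$. It vanishes, since $\bar A'$ is not $\rG_\Q$-stable. Tate's
Euler characteristic formulas give $-1$ for the global complex, $-1$
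for the complex at $p$, and $0$ at the primes dividing $N$. Hence
$\dim\wH^1(\Q,\bar A)=\dim\wH^2(\Q,\bar A)$. Since $\Gamma\simeq\Z_p$,
we have exact sequences
\[
 0\to\wH^{i-1}(\Q_\infty,\bar A)_\Gamma\to\wH^i(\Q,\bar A)
 \to\wH^i(\Q_\infty,\bar A)^\Gamma\to0.
\]
The invariants and coinvariants of the finite module
$\wH^1(\Q_\infty,\bar A)$ have equal dimension. Comparing $i=1$ with
$i=2$ gives $\wH^2(\Q_\infty,\bar A)^\Gamma=0$, and the claim follows
because $\Gamma$ is pro-$p$.

By \eqref{eq:pi}, $\wH^1(\Q_\infty,A)\simeq(K_g/\cO_g)^d$. The
proposition now follows from \eqref{eq:cone} and
Lemma~\ref{lem:local}(2),~(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:B}, the corank in Proposition~\ref{prop:corank} is
$\lambda^{\an}(f,j)$. By Lemma~\ref{lem:local}(1), the module
$\Sel(\Q_\infty,A_{g,j})^\vee$ is therefore $\cO_g$-free of this rank.
Together with Corollary~\ref{cor:an}, this gives the statements on
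invariants. If $g$ comes from a newform of level $N$, then the
characteristic series of $\Sel(\Q_\infty,A_{g,j})^\vee$ divides
$\cL(g,\omega^j)$ in $\cO_g[[X]][1/p]$, by Kato
\cite[Theorem~17.4]{Kato}. The two series have the same
$\lambda$-invariant, so their quotient is a unit of that ring.
\end{proof}

\begin{thebibliography}{MTT86}

\bibitem[BD15]{BD} J.~Bella\"iche and S.~Dasgupta,
\emph{The $p$-adic $L$-functions of evil Eisenstein series},
Compos. Math. \textbf{151} (2015).

\bibitem[BDP22]{BDP} A.~Betina, M.~Dimitrov, and A.~Pozzi,
\emph{On the failure of Gorensteinness at weight $1$ Eisenstein points
of the eigencurve}, Amer. J. Math. \textbf{144} (2022).

\bibitem[Bru67]{Brumer} A.~Brumer,
\emph{On the units of algebraic number fields},
Mathematika \textbf{14} (1967).

\bibitem[Bru16]{Bru} F.~Brunault,
\emph{Regulators of Siegel units and applications},
J. Number Theory \textbf{163} (2016); arXiv:1504.08127.

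\bibitem[CE05]{CE} F.~Calegari and M.~Emerton,
\emph{On the ramification of Hecke algebras at Eisenstein primes},
Invent. Math. \textbf{160} (2005).

\bibitem[DD06]{DD} H.~Darmon and S.~Dasgupta,
\emph{Elliptic units for real quadratic fields},
Ann. of Math. \textbf{163} (2006).

\bibitem[DR73]{DR} P.~Deligne and M.~Rapoport,
\emph{Les sch\'emas de modules de courbes elliptiques},
Lecture Notes in Math. \textbf{349}, Springer, 1973.

\bibitem[FW79]{FW} B.~Ferrero and L.~Washington,
\emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields},
Ann. of Math. \textbf{109} (1979).

\bibitem[FK24]{FK} T.~Fukaya and K.~Kato,
\emph{On conjectures of Sharifi}, Kyoto J. Math. \textbf{64} (2024).

\bibitem[GV00]{GV} R.~Greenberg and V.~Vatsal,
\emph{On the Iwasawa invariants of elliptic curves},
Invent. Math. \textbf{142} (2000).

\bibitem[Hid86]{Hida} H.~Hida,
\emph{Galois representations into $\mathrm{GL}_2(\Z_p[[X]])$ attached
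to ordinary cusp forms}, Invent. Math. \textbf{85} (1986).

\bibitem[Kat04]{Kato} K.~Kato,
\emph{$p$-adic Hodge theory and values of zeta functions of modular
forms}, Ast\'erisque \textbf{295} (2004).

\bibitem[Kit94]{Kit} K.~Kitagawa,
\emph{On standard $p$-adic $L$-functions of families of elliptic cusp
forms}, Contemp. Math. \textbf{165} (1994).

\bibitem[KL81]{KL} D.~Kubert and S.~Lang,
\emph{Modular units}, Springer, 1981.

\bibitem[Lan90]{Lang} S.~Lang,
\emph{Cyclotomic fields I and II}, Springer, 1990.

\bibitem[Mak26]{Mak} A.~Maksoud,
\emph{On Hecke algebras at exceptional Eisenstein primes},
arXiv:2610.35559.

\bibitem[Maz77]{Maz77} B.~Mazur,
\emph{Modular curves and the Eisenstein ideal},
Publ. Math. IH\'ES \textbf{47} (1977).

\bibitem[Maz79]{Maz79} B.~Mazur,
\emph{On the arithmetic of special values of $L$ functions},
Invent. Math. \textbf{55} (1979).

\bibitem[MTT86]{MTT} B.~Mazur, J.~Tate, and J.~Teitelbaum,
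\emph{On $p$-adic analogues of the conjectures of Birch and
Swinnerton-Dyer}, Invent. Math. \textbf{84} (1986).

\bibitem[MW84]{MW} B.~Mazur and A.~Wiles,
\emph{Class fields of abelian extensions of $\Q$},
Invent. Math. \textbf{76} (1984).

\bibitem[Miy89]{Miy} T.~Miyake, \emph{Modular forms}, Springer, 1989.

\bibitem[NSW08]{NSW} J.~Neukirch, A.~Schmidt, and K.~Wingberg,
\emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Oht00]{Ohta} M.~Ohta,
\emph{Ordinary $p$-adic \'etale cohomology groups attached to towers of
elliptic modular curves. II}, Math. Ann. \textbf{318} (2000).

\bibitem[PR26]{PR} J.~Polo and \'O.~Rivero,
\emph{Irregular weight-one Eisenstein series and Euler systems},
arXiv:2611.17210.

\bibitem[Sha11]{Sha} R.~Sharifi,
\emph{A reciprocity map and the two-variable $p$-adic $L$-function},
Ann. of Math. \textbf{173} (2011).

\bibitem[SW21]{SW21} S.-C.~Shih and J.~Wang,
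\emph{On Sharifi's conjecture: exceptional case},
Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem[SW22]{SW} S.-C.~Shih and J.~Wang,
\emph{On the Iwasawa theory of modular forms with reducible and
non-$p$-distinguished residual Galois representations},
arXiv:2206.14636, revised version.

\bibitem[Ste85]{Ste} G.~Stevens,
\emph{The cuspidal group and special values of $L$-functions},
Trans. Amer. Math. Soc. \textbf{291} (1985).

\bibitem[Tat67]{Tate} J.~Tate, \emph{$p$-divisible groups},
Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967.

\bibitem[Was97]{Was} L.~Washington,
\emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\end{thebibliography}
\end{document}
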